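\documentclass[twocolumn,floatfix,pre,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Sharp bounds between local dimension and finite time prediction error in spatiotemporal chaotic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Francisco and Muruganandam observed numerically that sites of a chaotic lattice with low bred vector dimension are easier to forecast. We prove a quantitative law of this kind. If $k$ bred vectors have local dimension $\psi$ and spread $S$, the mean of $S\sqrt{\psi/k}$ lies between $1$ and $\sqrt{2-1/k}$ times the smallest error of a regression forecast based on measurements of total signal-to-noise ratio $k-1$. Both constants are optimal, and the law holds for any dynamics, lattice size, lead time and perturbation amplitude. For small Gaussian perturbations, a law with the same limiting constants holds for the best of all adaptive measurement schemes and all forecasting algorithms. We also determine what is lost by normalizing the bred vectors, and we bound the nonlinear corrections for coupled logistic maps and coupled Lorenz systems.
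\end{abstract}

\maketitle

\section{Introduction}

Forecast errors in an extended chaotic system are unevenly distributed, and a common way to locate the difficult regions is to run a small ensemble of perturbed trajectories. Patil {\it et al.} \cite{patil} summarized such an ensemble at each point by one number, the bred vector (BV) dimension $\psi$. Francisco and Muruganandam \cite{fm} then reported, from simulations of two lattices with two forecasting methods, that sites with low $\psi$ are the more predictable ones. They expected the same for other systems and methods. The main result of this paper is the inequality
\begin{equation}\label{main}
\E_{k-1}\le\Big\langle S\sqrt{\psi/k}\Big\rangle\le\sqrt{2-1/k}\;\E_{k-1}.
\end{equation}
Here $k$ is the number of bred vectors and $S$ is their root mean square length. The quantity $\E_{k-1}$ is the least error of a forecast obtained by regression on freely chosen nonlinear observables, measured with total signal-to-noise ratio $k-1$. A second theorem removes the restriction to regression when the initial errors are small and Gaussian. Thus $\psi/k$ measures the share of the forecast uncertainty that survives the best use of a given measurement effort.

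The suggestion that observations are especially useful where $\psi$ is low goes back to Refs.~\cite{patil,ocz}. Experiments with weather models found that low dimension goes with an ensemble that captures most of the error, but also with fast error growth \cite{kuhl,satt}. Other work relates forecast quality to recurrence indices of the attractor, which are different quantities \cite{faranda,dong,fang}. To our knowledge, the evidence linking $\psi$ to forecast error has remained numerical. One obstacle is that small ensembles do not determine the error covariance. Even 50 members give unconverged spectra in operational forecasts \cite{bonte}, and related spectral indices have the same difficulty \cite{ospanov}. Equation (\ref{main}) requires no such convergence and holds for $k=5$.

Several known ideas enter the proofs. Targeting observations along singular vectors is established practice \cite{palmer}, and the optimal allocation of precision in a known linear Gaussian model is classical \cite{lee,plaskota}. Kim \cite{kim} recently treated a fixed volume version of that problem for a known tangent map. Noncommutative Khintchine and Rosenthal inequalities compare norms of random matrices, up to constants, with infima over decompositions like the one in Lemma~\ref{dual} \cite{lpp,jx,jp}. Our lower bounds adapt the clipping argument of Haagerup and Musat \cite{hm}. What we add is the identification of the finite ensemble dimension with an optimal forecast error, with constants that are best possible for every $k$ over arbitrary error distributions.

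Section~\ref{sec2} gives the definitions and proves Eq.~(\ref{main}). Section~\ref{sec3} treats arbitrary algorithms and the effect of normalization. Section~\ref{sec4} applies the results to the two lattices of Ref.~\cite{fm}, and Sec.~\ref{sec5} discusses their scope.

\section{Local dimension and predictability}\label{sec2}

Let a random variable $\xi$ describe the uncertainty in the state at time $t_0$. Let $b=b(\xi)\in\mathbb R^M$ be the resulting deviation from the reference trajectory at time $t_1$, restricted to a window around a given site. Brackets denote expectations. We assume that $\av{|b|}<\infty$, and that the true deviation $b$ and the $k\ge2$ bred vectors $b_a=b(\xi_a)$ come from independent copies of $\xi$. Nothing is assumed about the dynamics.

Let $B=[b_1,\ldots,b_k]$ have singular values $\sigma_l$. We write $\|B\|_*=\sum\sigma_l$, $\|B\|_F^2=\sum\sigma_l^2$ and $\|B\|=\max\sigma_l$, and recall that $\tr B^TZ\le\|B\|_*\|Z\|$. The local dimension and the spread are given by
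\begin{equation}
\psi=\frac{\|B\|_*^2}{\|B\|_F^2},\qquad S^2=\frac{\|B\|_F^2}{k}.
\end{equation}
The middle term of Eq.~(\ref{main}) is therefore
\begin{equation}
\theta_k=\Big\langle S\sqrt{\psi/k}\Big\rangle=\frac1k\av{\|B\|_*}.
\end{equation}
Any rescaling of individual members can be included in the function $b$. In Refs.~\cite{patil,fm} each vector is scaled to unit length. Then $S=1$, and the quantity to be predicted is the direction of the deviation. Without this scaling, $\psi$ is essentially the ensemble dimension of Ref.~\cite{ocz}.

To define predictability, suppose that a forecaster measures
\begin{equation}
y=z(\xi)+\eta,\qquad \av{|z|^2}\le\beta .
\end{equation}
Here $z$ is any finite list of observables, $\eta$ is independent standard Gaussian noise, and the budget $\beta>0$ is the total signal-to-noise ratio. For example, $\beta$ readings, each with signal as strong as its noise, use up the budget. A regression forecast is $\hat b=Ly$ for a matrix $L$. Its error has a systematic part $b-Lz$ and a statistical part $L\eta$. We add their sizes in quadrature and optimize:
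\begin{equation}\label{defE}
\E_\beta^2=\inf_{z,L}\left\{\av{|b-Lz|}^2+\|L\|_F^2\right\}.
\end{equation}
One could instead average over $\xi$ the root mean square error $(|b-Lz|^2+\|L\|_F^2)^{1/2}$. By convexity and the triangle inequality, the optimum would then lie between $\E_\beta$ and $\sqrt2\,\E_\beta$.

For vector functions $v,q$ of $\xi$, put $C_v=\av{vv^T}$ and
\begin{equation}
\nu(v)=\tr C_v^{1/2},\qquad \Gamma(q)^2=|q|_\infty^2+\beta\|C_q\|,
\end{equation}
where $|q|_\infty$ is the essential supremum of $|q|$. Inverses of singular matrices are taken on their range.

\begin{lemma}\label{dual}
With $v$ square integrable and $q$ bounded,
\begin{align}
\E_\beta&=\inf_v\left\{\av{|b-v|}^2+\nu(v)^2/\beta\right\}^{1/2}\label{primal}\\
&=\max_{\Gamma(q)\le1}\av{b\cdot q}.\label{dualeq}
\end{align}
\end{lemma}

{\it Proof.} If $v=Lz$, then $\nu(v)=\|LC_z^{1/2}\|_*\le\|L\|_F\sqrt\beta$. For a given $v\ne0$, equality is reached by $L=cC_v^{1/4}$ and $z=c^{-1}C_v^{-1/4}v$, with $c^2=\nu(v)/\beta$. This proves Eq.~(\ref{primal}).

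The Cauchy--Schwarz inequality for $C_v^{-1/4}v$ and $C_v^{1/4}q$ gives $\av{v\cdot q}\le\nu(v)\|C_q\|^{1/2}$, with equality at $q=C_v^{-1/2}v$. Hence $\nu$ is a norm, and
\[
\av{b\cdot q}\le\av{|b-v|}\,|q|_\infty+\nu(v)\|C_q\|^{1/2}.
\]
Another use of Cauchy--Schwarz gives $\av{b\cdot q}\le\E_\beta\Gamma(q)$.

As a function of $b$, expression (\ref{primal}) is a seminorm bounded by $\av{|b|}$. The Hahn--Banach theorem therefore provides a bounded $q$ with $\av{b\cdot q}=\E_\beta$ and
\[
\av{w\cdot q}+\av{v\cdot q}\le\left\{\av{|w|}^2+\nu(v)^2/\beta\right\}^{1/2}
\]
for all $w,v$. Take $v=\beta(e\cdot q)e$, where $e$ is a leading unit eigenvector of $C_q$. Take $w$ parallel to $q$, with $\av{|w|}=|q|_\infty$, supported where $|q|$ is arbitrarily close to $|q|_\infty$. In the limit the inequality reads $\Gamma(q)^2\le\Gamma(q)$, so $\Gamma(q)\le1$. \hfill$\square$

\begin{theorem}\label{t1}
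For every distribution of $b$ and every $k\ge2$,
\[
\E_{k-1}\le\theta_k\le\sqrt{2-1/k}\;\E_{k-1}.
\]
Both constants are optimal for each $k$. For unit vectors, the lower constant is optimal for each $k$ and the upper one is optimal as $k\to\infty$.
\end{theorem}

{\it Proof.} For the upper bound, let $V$ have columns $v(\xi_a)$. Concavity of $C\mapsto\tr C^{1/2}$ gives $\av{\|V\|_*}\le\sqrt k\,\nu(v)$. Also, $\|B-V\|_*$ is at most the sum of the lengths of its columns. Hence
\begin{equation}\label{split}
\theta_k\le\av{|b-v|}+\nu(v)/\sqrt k .
\end{equation}
By Cauchy--Schwarz and Eq.~(\ref{primal}), for every $\beta$,
\begin{equation}\label{upper}
\theta_k\le\sqrt{1+\beta/k}\;\E_\beta .
\end{equation}

For the lower bound, set $\beta=k-1$ and let $q$ attain the maximum in Eq.~(\ref{dualeq}). Let $Q$ have columns $q_a=q(\xi_a)$. Following Ref.~\cite{hm}, write $Q=Z+X$, where $Z$ is obtained by replacing each singular value $t$ of $Q$ by $\min(t,\frac12)$. Since $\max(t-\frac12,0)\le t^2/2$,
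\begin{equation}\label{clip}
X^TX\le\tfrac14(Q^TQ)^2,\qquad XX^T\le\tfrac14(QQ^T)^2 .
\end{equation}
Let $x_a$ be the columns of $X$. Clipping commutes with permutations of the columns, so the conditional mean $\av{x_a\,|\,\xi_a}$ equals $r(\xi_a)$ for a single function $r$.

We claim that $\Gamma(r)\le\frac12$. The first inequality in (\ref{clip}) gives $|x_1|^2\le\frac14\sum_a(q_1\cdot q_a)^2$. Averaging at fixed $\xi_1$ and using $\Gamma(q)\le1$, we obtain
\[
|r|^2\le\tfrac14\left[|q|^4+(k-1)\,q\cdot C_qq\right]\le\tfrac14|q|^2 .
\]
Conditional averaging reduces second moments, so the second inequality in (\ref{clip}) gives
\begin{align*}
kC_r&\le\av{XX^T}\\
&\le\tfrac14\left[k\av{|q|^2qq^T}+k(k-1)C_q^2\right]\le\tfrac k4C_q .
\end{align*}
These two bounds prove the claim. By Lemma~\ref{dual},
\begin{align*}
k\E_{k-1}=\av{\tr B^TQ}&=\av{\tr B^TZ}+k\av{b\cdot r}\\
&\le\tfrac12k\theta_k+\tfrac12k\E_{k-1},
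\end{align*}
which is the lower bound.

It remains to prove optimality. If $b$ is a unit vector on a fixed line, then $\theta_k=k^{-1/2}$, and the choice $q=b/\sqrt k$ shows that $\E_{k-1}=\theta_k$.

Next let $e_0,e_1,\ldots$ be orthonormal. Take $v=(k-1)k^{-1/2}e_0$, and let $b=v+e_1/\gamma$ with probability $\gamma$ and $b=v$ otherwise. Equation (\ref{primal}) gives $\E_{k-1}^2\le2-1/k$. Counting only ensembles with at most one exceptional member gives
\[
\theta_k\ge(1-\gamma)^k(1-1/k)+(1-\gamma)^{k-1}.
\]
This tends to $2-1/k$ as $\gamma\to0$, so the upper constant is optimal.

For unit vectors take
\begin{equation}\label{example}
b=\sqrt{1-\gamma}\,e_0+\sqrt\gamma\,e_i,
\end{equation}
with $i$ uniform on $1,\ldots,M-1$, and let $M\to\infty$. With probability tending to one, $B^TB/k$ has the eigenvalue $1-\gamma+\gamma/k$ once and the eigenvalue $\gamma/k$ repeated $k-1$ times. The choice $v=(1-1/k)\sqrt{1-\gamma}\,e_0$ gives $k\E_{k-1}^2\le1+k\gamma$. For $\gamma=1/k$ and $k\to\infty$ we have $k\theta_k^2\to4$, while $k\E_{k-1}^2\le2$. \hfill$\square$

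For a fixed distribution of unit vectors the law becomes exact as $k\to\infty$. Let $\psi_\infty=\nu(b)^2$, and let $\lambda$ be the least nonzero eigenvalue of $C_b$. Taking $q\propto C_b^{-1/2}b$ in Eq.~(\ref{dualeq}) and $v=b$ in Eq.~(\ref{split}) gives
\begin{equation}
\frac{\psi_\infty}{k-1+1/\lambda}\le\E_{k-1}^2\le\theta_k^2\le\frac{\psi_\infty}{k}.
\end{equation}
The budget needed for a given small error is thus proportional to the dimension.

The particular form of $\psi$ matters. It is the case $\kappa=\frac12$ of the family $\psi^{(\kappa)}=[\sum_l(\sigma_l^2/\|B\|_F^2)^\kappa]^{1/(1-\kappa)}$, which also contains the entropic rank ($\kappa\to1$) and the participation ratio ($\kappa=2$). No other member obeys a law like (\ref{main}) with constants independent of $k$, as example (\ref{example}) shows. For $\kappa<\frac12$ and $\gamma=1/k$, $\psi^{(\kappa)}$ diverges while $k\E_{k-1}^2\le2$. For $\kappa>\frac12$, take $\gamma=k^{-c}$ with $0<c<1$ and $\kappa(1+c)>1$. Then $\psi^{(\kappa)}\to1$, while $\psi$, and hence $k\E_{k-1}^2$, diverges.

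The ensemble also supplies a nearly optimal forecast, and one large ensemble suffices to estimate $\theta_k$.

\begin{proposition}\label{p1}
Let $H=(BB^T)^{1/2}$, and let $v$ minimize $\Phi=|b-v|+\frac14v\cdot H^{-1}v$ over the span of the bred vectors. Then $\av{\Phi}\le\theta_k$. For unit vectors, the variance of $\sqrt{\psi/k}$ is at most $\theta_k/k$.
\end{proposition}

{\it Proof.} Let $B_a$ be $B$ with column $a$ set to zero. Since $\sum_aB_a=(k-1)B$,
\begin{equation}\label{han}
\textstyle\sum_a\|B_a\|_*\ge(k-1)\|B\|_* .
\end{equation}
Averaging shows that $\theta_k$ is nonincreasing in $k$.

For $|q|\le1$ the matrix $Z=[(I-qq^T)H^{-1}B,\;q]$ satisfies $ZZ^T\le(I-qq^T)^2+qq^T\le I$. Pairing it with $[B,b]$ gives
\[
\|[B,b]\|_*-\|B\|_*\ge q\cdot b-q\cdot Hq .
\]
Write $|b-v|=\max_{|q|\le1}q\cdot(b-v)$ in $\Phi$ and exchange minimum and maximum by the minimax theorem. This shows that $\min\Phi$ is the maximum over $|q|\le1$ of the right side above. Thus $\av\Phi\le(k+1)\theta_{k+1}-k\theta_k\le\theta_k$.

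For unit vectors, $\Delta_a=\|B\|_*-\|B_a\|_*$ lies in $[0,1]$, and $\sum\Delta_a\le\|B\|_*$ by Eq.~(\ref{han}). The Efron--Stein inequality \cite{blm} bounds the variance of $\|B\|_*$ by $\sum\av{\Delta_a^2}$, which is at most $k\theta_k$. \hfill$\square$

In particular, the mean distance from the true deviation to the span of the ensemble is at most $\theta_k$. For unit vectors, the mean fraction of the squared error lying in that span is therefore at least $1-\av{\sqrt{\psi/k}}$. This is a rigorous counterpart of the relation observed in Refs.~\cite{kuhl,satt}. Moreover, take $z=H^{-1/2}v/c$ and $L=cH^{1/2}$ with $c^2=4\theta_k/k$. Averaged over ensembles, this forecast has budget at most $k$, systematic error at most $\theta_k$, and statistical error $2\theta_k$.

\section{Local dimension and Bayesian forecasts}\label{sec3}

We now allow every forecasting algorithm. Let $\xi$ be a standard Gaussian vector in $\mathbb R^n$. Correlations in the initial error can be absorbed into the function $b$. Assume $\av{|b|^2}<\infty$, and put
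\begin{equation}
A=\av{b\,\xi^T},\qquad\delta^2=\av{|b-A\xi|^2}.
\end{equation}
Thus $A\xi$ is the best linear approximation to $b$, and $\delta$ is the size of the nonlinear part. We assume $A\ne0$.

The forecaster makes finitely many measurements
\begin{equation}\label{adapt}
y_j=h_j(\xi;y_1,\ldots,y_{j-1})+\eta_j,
\end{equation}
each of which may depend on the earlier outcomes. The $h_j$ are continuously differentiable in $\xi$. The budget is now the total Fisher information,
\[
\textstyle\sum_j\av{|\nabla_\xi h_j|^2}\le\beta .
\]
For fixed linear observables this equals the signal-to-noise ratio used above. Let $\Pb_\beta$ be the infimum of $\av{|b-\hat b(y)|^2}^{1/2}$ over all such schemes and all functions $\hat b$. A noisy time series from one site is a special case of Eq.~(\ref{adapt}). The neighbour averaging and cluster weighted modelling of Ref.~\cite{fm} are then particular choices of $\hat b$.

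\begin{theorem}\label{t2}
For every $k\ge2$,
\begin{equation}\label{bayes}
\Pb_{k+1}-2\delta\le\theta_k\le\sqrt{2+1/k}\,(\Pb_{k+1}+\delta).
\end{equation}
For any budget, $\Pb_\beta\ge\theta_k/\sqrt{1+\beta/k}-\delta$. When $\delta=0$, the limiting constants $1$ and $\sqrt2$ in Eq.~(\ref{bayes}) are optimal as $k\to\infty$.
\end{theorem}

{\it Proof.} Choose orthonormal coordinates in which $A$ is diagonal, with entries $\alpha_i\ge0$. We use the classical allocation \cite{lee,plaskota}. Define $\tau>0$, $w_i$ and $\beta_i$ by
\[
w_i=\min(\alpha_i,\tau),\quad\beta_i=\frac{\alpha_i-w_i}{\tau},\quad\sum_i\beta_i=\beta,
\]
and set
\begin{equation}\label{water}
\R_\beta^2=\sum_i\alpha_iw_i=\sum_iw_i^2+\beta\tau^2=\sum_i\frac{\alpha_i^2}{1+\beta_i}.
\end{equation}
Measure $y_i=\sqrt{\beta_i}\,\xi_i+\eta_i$ and forecast $\hat b_i=\alpha_i\sqrt{\beta_i}\,y_i/(1+\beta_i)$. Since $b-A\xi$ is orthogonal to $\xi$ and $\eta$, the mean square error is $\R_\beta^2+\delta^2$. This scheme is also admissible in Eq.~(\ref{defE}), so
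\begin{equation}\label{achieve}
\Pb_\beta\le\R_\beta+\delta,\qquad\E_\beta\le\R_\beta+\delta .
\end{equation}

Next we show that $\Pb_\beta\ge\R_\beta$, by the argument of van Trees \cite{vt}. The gradient in $\xi$ of the logarithm of the joint density of $(\xi,y)$ is
\[
\textstyle\Lambda=-\xi+\sum_j\eta_j\nabla h_j .
\]
Each $\eta_j$ is independent of $\xi$ and of the earlier outcomes. Hence $\av{b\Lambda^T}=-A$ and $\av{\Lambda\Lambda^T}=I+J$, where $J=\sum_j\av{\nabla h_j\nabla h_j^T}$ has trace at most $\beta$. For almost every $y$, the density and its gradient are integrable in $\xi$, so the gradient integrates to zero and $\av{\Lambda\,|\,y}=0$. Every forecast of finite error therefore satisfies $\av{(\hat b-b)\Lambda^T}=A$. Projecting the error on the components of $\Lambda$ and using Cauchy--Schwarz gives
\begin{align*}
\av{|\hat b-b|^2}&\ge\tr A(I+J)^{-1}A^T\ge\sum_i\frac{\alpha_i^2}{1+J_{ii}}\\
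&\ge\frac{(\sum_i\alpha_iw_i)^2}{\sum_iw_i^2(1+J_{ii})}\ge\R_\beta^2 .
\end{align*}
With Eqs.~(\ref{upper}) and (\ref{achieve}), this proves $\theta_k\le\sqrt{1+\beta/k}\,(\Pb_\beta+\delta)$.

For the remaining inequality set $\beta=k+1$. For an $M\times n$ matrix $W$ put $\Gamma_0(W)^2=\|W\|_F^2+\beta\|W\|^2$. By Cauchy--Schwarz and Eq.~(\ref{water}),
\begin{equation}\label{matdual}
\tr A^TW\le\R_\beta\Big[\sum_i(1+\beta_i)W_{ii}^2\Big]^{1/2}\le\R_\beta\Gamma_0(W).
\end{equation}
Now fix $W=\operatorname{diag}(w_i)/\R_\beta$, for which $\Gamma_0(W)=1$ and $\tr A^TW=\R_\beta$. Let $\Xi=[\xi_1,\ldots,\xi_k]$ collect the $k$ initial perturbations. Split $Q=W\Xi=Z+X$ by clipping as before, and put $W'=\av{X\Xi^T}/k$ and $C=WW^T$. Gaussian fourth moments give
\[
\av{(QQ^T)^2}=k\left[(\tr C)\,C+(k+1)C^2\right]\le kC .
\]
Expanding $\av{(X-W'\Xi)(X-W'\Xi)^T}\ge0$ and using Eq.~(\ref{clip}), we find $kW'W'^T\le\av{XX^T}\le kC/4$. Thus $\Gamma_0(W')\le\frac12$, and
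\begin{align*}
k\R_\beta=\av{\tr(A\Xi)^TQ}&\le\tfrac12\av{\|A\Xi\|_*}+k\tr A^TW'\\
&\le\tfrac12\av{\|A\Xi\|_*}+\tfrac12k\R_\beta .
\end{align*}
Since $\av{\|B-A\Xi\|_*}\le k\delta$, we obtain $\theta_k\ge\R_{k+1}-\delta\ge\Pb_{k+1}-2\delta$.

For optimality let $\delta=0$. With a single $\alpha_1=1$, both $k\theta_k^2$ and $k\Pb_{k+1}^2$ tend to $1$. Now add $m$ further values equal to $(km)^{-1/2}$, and let $m\to\infty$. Then $B^TB\to gg^T+I/k$, with $g$ standard Gaussian in $\mathbb R^k$. So $k\theta_k^2\to4$ as $k\to\infty$, while measuring the first coordinate alone gives $k\Pb_{k+1}^2\le2$. \hfill$\square$

Three remarks complete the picture. First, the function $\Xi\mapsto\|A\Xi\|_*$ has Lipschitz constant at most $\|A\|_F\le\sqrt{k+2}\,\R_{k+1}$, and by the Gaussian Poincar\'e inequality \cite{blm} this bounds its standard deviation. For $\delta=0$, one ensemble therefore estimates $\theta_k$ with relative standard deviation at most $\sqrt{k+2}/k$, whatever the size of the system.

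Second, the measurements must be targeted. If $\delta=0$ and the budget is spread evenly over all $n$ coordinates, the best error is $\|A\|_F/\sqrt{1+\beta/n}$, regardless of the dimension.

Third, some nonlinear correction is necessary. For scalar $\xi$ and $b=\cos m\xi$ we have $\theta_k\le k^{-1/2}$. Yet integration by parts gives $\av{\hat b\,b}=-\av{\hat b\Lambda\sin m\xi}/m$, so $\Pb_{k+1}^2\to\frac12$ as $m\to\infty$.

Theorem~\ref{t2} is meant for vectors that keep their lengths. The next result describes what the normalized statistic of Refs.~\cite{patil,fm} says about the full deviation.

\begin{theorem}\label{t3}
Let $b=A\xi$, and let $p=\Pb_{k-1}/\|A\|_F$ be the fraction of the error that remains after optimal measurement. If $\psi$ is computed from the unit vectors $b_a/|b_a|$, then
\begin{equation}
\frac{p}{\sqrt\pi}\le\Big\langle\sqrt{\psi/k}\Big\rangle\le3\,\mathrm e^{1/3}p^{2/3}.
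\end{equation}
Neither power of $p$ can be improved.
\end{theorem}

{\it Proof.} Scale $A$ so that $\sum\alpha_i^2=1$, and put $u=b/|b|$ and $\beta=k-1$. Then $p=\R_\beta$. In this proof $\xi_i$ denotes a coordinate of $\xi$.

The vector $q_i=w_i\operatorname{sgn}(\xi_i)/p$ has $\Gamma(q)=1$. Jensen's inequality with weight $|\xi_i|$ gives
\[
\Big\langle\frac{|\xi_i|}{|b|}\Big\rangle\ge\frac{\av{|\xi_i|}^{3/2}}{\av{|\xi_i||b|^2}^{1/2}}=\sqrt{\frac{2/\pi}{1+\alpha_i^2}}\ge\frac1{\sqrt\pi}.
\]
So $\av{u\cdot q}\ge p/\sqrt\pi$. Lemma~\ref{dual} and Theorem~\ref{t1}, applied to $u$, give the lower bound.

For the upper bound, Markov's inequality for $\exp(-|b|^2/2\rho^2)$ yields
\[
\Pr(|b|\le\rho)\le\sqrt{\mathrm e}\prod_i(1+\alpha_i^2/\rho^2)^{-1/2}\le\sqrt{\mathrm e}\,\rho .
\]
With $m=\max(|b|,\rho)$ it follows that
\[
\chi:=\av{m^{-2}}=\int_\rho^\infty\frac{2\Pr(|b|\le t)}{t^3}\,dt\le\frac{2\sqrt{\mathrm e}}\rho .
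\]
At fixed values of the other coordinates, $m^{-2}$ is nonincreasing in $\xi_i^2$. Hence $\av{\xi_i^2m^{-2}}\le\chi$. Take $v_i=(\alpha_i-w_i)\xi_i/m$. The matrix $C_v$ is diagonal by symmetry, so $\nu(v)\le\sqrt\chi\,\beta\tau$. Also
\[
\av{|u-v|}\le\Pr(|b|\le\rho)+\Big(\chi\sum_iw_i^2\Big)^{1/2}.
\]
Equations (\ref{split}) and (\ref{water}) now give
\[
\Big\langle\sqrt{\psi/k}\Big\rangle\le\sqrt{\mathrm e}\,\rho+\sqrt{2\chi}\,p,
\]
and the choice $\sqrt{\mathrm e}\,\rho=(\mathrm ep^2)^{1/3}$ proves the upper bound.

If $A$ has rank one, then $\sqrt{\psi/k}=p=k^{-1/2}$, so the first power is optimal. For the second, let $k=j^3$, and let $A$ have the entry $1$ once and the entry $j^{-2}$ repeated $j^2$ times. Since $\R_\beta^2\le\tau\sum\alpha_i\le(\sum\alpha_i)^2/\beta$, we have $p\le2/\sqrt{k-1}$. Write $\xi=(\xi_1,\xi')$. Take $q=(0,\xi')/(\sqrt2|\xi'|)$ when $|\xi_1|\le1/j$, and $q=0$ otherwise. That event has probability between $0.4/j$ and $1/j$, so $\Gamma(q)\le1$. On it, $u\cdot q\ge10^{-1/2}$ whenever $|\xi'|\ge j/2$, which holds with probability tending to one. As $u\cdot q\ge0$ always, $\av{\sqrt{\psi/k}}$ is at least a constant times $k^{-1/3}$, and hence at least a constant times $p^{2/3}$. \hfill$\square$

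The normalized $\psi/k$ is therefore small if and only if most of the error can be removed. Normalization can still exaggerate the remaining error by an unbounded factor, because it magnifies members that happen to be short.

\section{Local dimension in chaotic lattices}\label{sec4}

Theorem~\ref{t1} applies to both lattices of Ref.~\cite{fm} at any amplitude. To use Sec.~\ref{sec3} we must bound $\delta$. Let $F$ map the initial state to the $5\times5$ window after a time $T$. Let $b=F(x+s\xi)-F(x)$, and suppose that the Jacobian $F'$ at $x$ is nonzero. Put $\delta_0^2=\av{|b-sF'\xi|^2}$. By orthogonality,
\[
\delta_0^2=\delta^2+\|A-sF'\|_F^2 .
\]
We show that $\delta_0=O(s^2)$. Since $\theta_k\ge\|A\|_F/\sqrt{k+2}-\delta$ is of order $s$, the corrections in Eq.~(\ref{bayes}) then have relative size $O(s)$. The normalized vectors converge almost surely as $s\to0$, so Theorem~\ref{t3} holds in that limit.

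\subsection{Coupled logistic maps}

On a periodic $N\times N$ lattice, consider
\begin{equation}
x^{i,j}_{t+1}=(1-\epsilon)f(x^{i,j}_t)+\frac\epsilon4\sum_{(i',j')}f(x^{i',j'}_t),
\end{equation}
where the sum runs over the four nearest neighbours and $0\le\epsilon\le1$. Take $f(x)=4x(1-x)$ on $[0,1]$, continued along its tangents so that Gaussian perturbations are allowed. Then $|f'|\le4$ and $|f(x+d)-f(x)-f'(x)d|\le4d^2$.

Let $D_t$ be the largest $L^4$ norm of the deviation at a single site. Let $r_t$ be the largest $L^2$ norm of its difference from the tangent approximation. The coupling is a convex combination, so
\[
D_{t+1}\le4D_t,\qquad r_{t+1}\le4r_t+4D_t^2,
\]
with $D_0=3^{1/4}s$ and $r_0=0$. Summation gives $r_T\le16^Ts^2/\sqrt3$, and therefore
\begin{equation}
\delta_0\le5r_T\le3\cdot16^Ts^2 .
\end{equation}
This worst case bound is independent of $N$, $\epsilon$ and the state.

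The same lattice shows that the spread cannot be left out of the law. Take $\epsilon=0.4$, $k=5$, $T=1$ and $s\to0$. In and around one window, set every site to $\frac12$ except the centre, which is $\frac14$. Then $F'$ has rank one and $\|F'\|_F^2=1.6$. Hence $\psi=1$, $p^2=\frac15$ and $\Pb_4/s\to\sqrt{0.32}>0.56$.

In and around a second window, set every site to $0.49$. Then $\|F'\|_F^2=10(0.08)^2$ and $\|F'\|\le0.08$. Hence $\psi>1$ almost surely, and Eq.~(\ref{matdual}), which holds for any $\beta$, gives $p^2\ge\frac57$ on taking $W=A$. Yet the error is below $0.26s$ with no measurement at all. The window of lower dimension has the smaller relative error but the larger absolute error. Low dimension alone thus does not imply a small absolute error, in agreement with Refs.~\cite{kuhl,satt}.

For five unit vectors, Theorem~\ref{t1} reads
\begin{equation}\label{five}
\av{\sqrt\psi}/3\le\E_4\le\av{\sqrt\psi}/\sqrt5 .
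\end{equation}
Two sites are therefore strictly ordered in predictability once their values of $\av{\sqrt\psi}^2$ differ by a factor above $1.8$. If these values were $1.0323$ and $2.3636$, the extremes reported in Ref.~\cite{fm}, then $\E_4$ would lie in $[0.33,0.46]$ and $[0.51,0.69]$ respectively. This only illustrates the resolution of the bounds, since the reported numbers come from one ensemble and are not means.

\subsection{Coupled Lorenz systems}

The second lattice of Ref.~\cite{fm} is
\begin{align}
\dot x&=16(y-x)+\nabla^2y,\nonumber\\
\dot y&=40x-y-xz,\qquad\dot z=xy-4z,
\end{align}
where site indices are omitted and $\nabla^2$ is the five point lattice Laplacian. We sample it at a fixed time $T$. The deviation $d$ from the reference trajectory obeys $\dot d=\mathcal J(t)d+G(d)$, where $\mathcal J$ is the Jacobian of the vector field. At each site $G(d)=(0,-d_xd_z,d_xd_y)$, so that $d\cdot G(d)=0$ and $|G(d)|\le|d|^2/2$ site by site.

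Give a site at lattice distance $\ell$ from the centre of the window the weight $\omega=2^{-\ell}$. Then $\sum\omega\le9$. Define $|d|_\omega^2=\sum\omega|d|^2$ and $|d|_{\omega^2}^2=\sum\omega^2|d|^2$, with sums over sites. Let $K_0$ bound the norms of the on-site $3\times3$ blocks of $\mathcal J$ on $[0,T]$. A shift by one site has norm at most $2$ in either weighted norm, so $\mathcal J$ has norm at most $K=K_0+8$ in both.

The nonlinear term drops out of the time derivative of $|d|_\omega^2$. Hence $|d(t)|_\omega\le\mathrm e^{Kt}|d(0)|_\omega$ at any amplitude. The difference $r$ between $d$ and its tangent approximation obeys $\dot r=\mathcal Jr+G(d)$ with $r(0)=0$, and $|G(d)|_{\omega^2}\le|d|_\omega^2/2$. Therefore
\[
|r(T)|_{\omega^2}\le\frac12\int_0^T\mathrm e^{K(T-t)}|d(t)|_\omega^2\,dt\le\frac{\mathrm e^{2KT}}{2K}|d(0)|_\omega^2 .
\]
The $L^2$ norm of $|d(0)|_\omega^2$ is at most $9\sqrt{15}\,s^2$, and $\omega\ge1/16$ in the window. It follows that
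\begin{equation}
\delta_0\le72\sqrt{15}\,K^{-1}\mathrm e^{2KT}s^2 .
\end{equation}
The lattice size enters only through the local bound $K_0$.

Reference~\cite{fm} samples this system on a Poincar\'e section, to which Theorem~\ref{t1} applies directly. With the same caution as above, the reported dimensions $1.1447$ and $4.1226$ correspond through Eq.~(\ref{five}) to the intervals $[0.35,0.48]$ and $[0.67,0.91]$.

\section{Summary and conclusions}\label{sec5}

The relation between local dimension and predictability has a precise form. On average, the spread times $\sqrt{\psi/k}$ gives the best regression error attainable with a measurement budget of $k-1$, to within the optimal factor $\sqrt{2-1/k}$. For small Gaussian initial errors and budget $k+1$, it gives the best error of any algorithm to within $\sqrt{2+1/k}$. Among the indices $\psi^{(\kappa)}$, only the BV dimension obeys a law of the form (\ref{main}). When the size of the error is of interest, Theorem~\ref{t3} shows that the bred vectors are better left unnormalized.

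The results assume that the ensemble members are independent and distributed like the true error, and they concern the time at which $\psi$ is evaluated. They do not say that $\psi$ persists at later times, as was observed in Ref.~\cite{fm}. Our lower bounds on the error also hold when measurements are confined to a few sites, but attaining them may require observables that combine many sites. The cost of such a restriction, and the effect of model error, remain open.

\end{document}
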